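\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pint}{\langle\cdot,\cdot\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[L.c.K. structures with abelian complex structure]{Locally conformally
K\"ahler structures with abelian complex structure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrada and Origlia proved that a unimodular Lie algebra with a non-K\"ahler
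locally conformally K\"ahler structure, whose complex structure is abelian, is
the product of $\R$ and a Heisenberg algebra, and they determined the Hermitian
structure. We give a short proof of this theorem. It rests on one trace formula
and uses no structure theory of Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a real Lie algebra with a Hermitian structure $(J,\pint)$ and
fundamental form $\omega$. The structure is \emph{locally conformally K\"ahler}
(l.c.K.) when
\[ d\omega=\theta\wedge\omega \]
for some closed $\theta\in\g^*$, its \emph{Lee form}; the K\"ahler case is
$\theta=0$. The basic non-K\"ahler example, due to Cordero, Fern\'andez and
de Le\'on \cite{CFL}, lives on $\R\times\h_{2n+1}$, where $\h_{2n+1}$ is the
Heisenberg algebra. Its complex structure is \emph{abelian}, which means that
$[JX,JY]=[X,Y]$ for all $X,Y$.

This example has been characterized in more than one way. Sawai \cite{S} showed
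that no other nilpotent Lie algebra has a non-K\"ahler l.c.K.\ structure (see also
\cite{HK}). The main theorem of Andrada and Origlia \cite{AO} reaches the same
conclusion for unimodular Lie algebras with abelian $J$, and also determines $J$
and the metric. It is recalled in the survey \cite{AO2} and in Kanda's work on
meta-abelian l.c.K.\ Lie algebras \cite{K}, but we know of no proof other than the
original one. That proof splits $\g$ into eigenspaces for the adjoint action of
the Lee vector. It uses that $\g$ is $2$-step solvable, and it excludes the case
$\g=[\g,\g]+J[\g,\g]$ by means of commutative associative algebras. The brackets
are then found block by block.

In this article we find the whole bracket at once. We subtract from it the
Heisenberg bracket that the theorem predicts, and call the difference $\mu$. The
l.c.K.\ condition makes the commutator of $\mu(X,\cdot)$ with $J$ a symmetric
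operator, so its squared norm is the trace of its square. By unimodularity these
traces add up to zero as $X$ runs through an orthonormal basis. Thus $\mu$ is
complex bilinear. Since it also satisfies $\mu(JX,JY)=\mu(X,Y)$, it vanishes.

Two of the ingredients are known, and we reprove both in a few lines. The identity
behind Lemma \ref{killing} is a case of \cite[Lemma 3.1]{FG}. That paper also
relates the trace of $(\ad_XJ-J\ad_X)^2$ to the Chern--Ricci form, whose vanishing
in our setting goes back to \cite{V}. The cyclic identity \eqref{cyclic}, and its
use to produce symmetric operators, appear for $\theta=0$ in the proof of
\cite[Theorem 4.1]{ABD}; see also \cite[Lemma 2.1]{FTV}. What we add is the passage
to $\mu$ and the norm formula of Lemma \ref{norm}.

Section 2 fixes the conventions and contains the model structures and Lemma
\ref{killing}. Section 3 states and proves the classification (Theorem
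\ref{main}). The proof does not depend on any of the works cited.

\section{Preliminaries}

\subsection{L.c.K. structures on Lie algebras}

All Lie algebras are real and finite dimensional, and $\g$ is \emph{unimodular} if
$\tr\ad_X=0$ for every $X\in\g$. In a Hermitian structure $(J,\pint)$ the complex
structure $J$ is orthogonal, so its adjoint is $J^*=-J$. We put
$\omega(X,Y)=\la JX,Y\ra$. Evaluated on $X,Y,Z\in\g$, the equation
$d\omega=\theta\wedge\omega$ reads
\begin{equation}\label{lck}
\sum_{\rm cyc}\bigl(\omega([X,Y],Z)+\omega(X,Y)\,\theta(Z)\bigr)=0,
\end{equation}
the sum being over the cyclic permutations of $X,Y,Z$. Two Hermitian structures
are \emph{equivalent} if some isometric Lie algebra isomorphism intertwines their
complex structures.

\begin{example}[\cite{CFL,AO}]\label{model}
The Lie algebra $\R\times\h_{2n+1}$ has a basis
$X_1,Y_1,\dots,X_n,Y_n,Z_1,Z_2$ whose only non-zero brackets, up to skew-symmetry,
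are $[X_i,Y_i]=Z_1$. Let $J_0$ be the abelian complex structure with $J_0X_i=Y_i$
and $J_0Z_1=-Z_2$. For $\lambda>0$, define $\pint_\lambda$ by declaring this basis
orthogonal, with
\[ |X_i|=|Y_i|=1,\qquad |Z_1|^2=|Z_2|^2=1/\lambda. \]
In the dual basis, $\omega=\sum x^i\wedge y^i-\lambda^{-1}z^1\wedge z^2$ and
$dz^1=-\sum x^i\wedge y^i$, while the other basis forms are closed. Hence
$(J_0,\pint_\lambda)$ is l.c.K.\ with Lee form $\lambda^{-1}z^2$.
\end{example}

\subsection{Abelian complex structures}

If $J$ is abelian then $[JX,Y]=-[X,JY]$, that is,
\begin{equation}\label{adJ}
\ad_{JX}=-\ad_XJ\qquad\text{for all }X\in\g.
\end{equation}
The next lemma is the only place where the Jacobi identity is needed.

\begin{lemma}\label{killing}
If $\g$ is unimodular and $J$ is an abelian complex structure on $\g$, then
$\tr(\ad_X^2)+\tr(\ad_{JX}^2)=0$ for all $X\in\g$.
\end{lemma}

\begin{proof}
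Put $L=\ad_X$, so that $\ad_{JX}=-LJ$ and $\ad_{[X,JX]}=LJL-L^2J$. By \eqref{adJ},
\[ \ad_{J[X,JX]}=-(LJL-L^2J)J=-(LJ)^2-L^2=-\ad_{JX}^2-\ad_X^2, \]
and the left-hand side has trace zero.
\end{proof}

\section{L.c.K. structures on unimodular Lie algebras with abelian $J$}

We now prove the theorem of Andrada and Origlia. The condition $\theta\neq0$ is a
standing assumption in \cite{AO}; for $\theta=0$ see Remark \ref{extra}.

\begin{theorem}[\cite{AO}]\label{main}
Let $\g$ be a unimodular Lie algebra of dimension $2n+2\geq4$, and let $(J,\pint)$
be an l.c.K.\ structure on $\g$ with $J$ abelian and Lee form $\theta\neq0$. Then
$\g\simeq\R\times\h_{2n+1}$, and $(J,\pint)$ is equivalent to
$(J_0,\pint_\lambda)$ with $\lambda=|\theta|^{-2}$.
\end{theorem}

Let $T$ be the Lee vector, defined by $\theta=\la T,\cdot\ra$, and let $P$ be the
orthogonal projection onto the $J$-invariant subspace $W=\spn\{T,JT\}^\perp$. Set
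\[ \sigma(X,Y)=\omega(PX,PY)=\la PJX,Y\ra,\qquad
   \mu(X,Y)=[X,Y]-\sigma(X,Y)\,JT. \]
Our goal is to show that $\mu=0$. The bilinear map $\mu$ is skew-symmetric, and
since $J$ is abelian and commutes with $P$,
\begin{equation}\label{type}
\mu(JX,JY)=\mu(X,Y).
\end{equation}
For $X\in\g$ we consider the endomorphisms
\[ \mu_X=\mu(X,\cdot),\qquad E_X=\mu_XJ-J\mu_X. \]

\begin{lemma}\label{symmetric}
$E_X$ is symmetric for every $X\in\g$.
\end{lemma}

\begin{proof}
Both $\theta$ and $\omega-\sigma$ are pulled back from the plane $\spn\{T,JT\}$ by
orthogonal projection, so the $3$-form $\theta\wedge(\omega-\sigma)$ is zero. We
may therefore replace $\omega(X,Y)$ by $\sigma(X,Y)$ in the second term of
\eqref{lck}. As $\theta(Z)=-\omega(JT,Z)$, the result is
$\sum_{\rm cyc}\omega(\mu(X,Y),Z)=0$. Applying this to $JX,JY,JZ$ and using
\eqref{type}, we get
\begin{equation}\label{cyclic}
\la\mu(X,Y),Z\ra+\la\mu(Y,Z),X\ra+\la\mu(Z,X),Y\ra=0.
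\end{equation}
Thus $K=\mu_X-\mu_X^*$ satisfies $\la KY,Z\ra=-\la\mu(Y,Z),X\ra$. By \eqref{type},
this is unchanged when $Y,Z$ are replaced by $JY,JZ$, so $K$ commutes with $J$.
Hence $E_X-E_X^*=KJ-JK=0$.
\end{proof}

We write $\|E\|^2=\tr(EE^*)$ for an endomorphism $E$ of $\g$.

\begin{lemma}\label{norm}
For every $X\in\g$,
\begin{equation}\label{key}
\|E_X\|^2=-4\la[T,X],PX\ra-4\la[T,JX],PJX\ra.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{type} we have $\mu_XJ=-\mu_{JX}$. Using Lemma \ref{symmetric} and
expanding the square,
\begin{equation}\label{square}
\|E_X\|^2=\tr\bigl((\mu_XJ-J\mu_X)^2\bigr)=2\tr(\mu_X^2)+2\tr(\mu_{JX}^2).
\end{equation}
Now $\mu_X=\ad_X-R$, where $RY=\sigma(X,Y)JT$. We have $R^2=0$, because
$\sigma(X,JT)=0$, and $\tr(\ad_XR)=\sigma(X,[X,JT])$. Since $[X,JT]=[T,JX]$ by
\eqref{adJ}, it follows that
\[ \tr(\mu_X^2)=\tr(\ad_X^2)-2\la[T,JX],PJX\ra. \]
Substitute this formula, for $X$ and for $JX$, into \eqref{square}. The terms
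$\tr(\ad_X^2)$ and $\tr(\ad_{JX}^2)$ cancel by Lemma \ref{killing}, leaving
\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $X=T$ in \eqref{key} gives $E_T=0$. As $\mu_T=\ad_T$, we get
$[T,JT]=E_TT=0$, and so $\ad_TP=\ad_T$. Now sum \eqref{key} over an orthonormal
basis $\{e_i\}$ of $\g$. Since $\{Je_i\}$ is also an orthonormal basis,
\[ \sum_i\|E_{e_i}\|^2=-8\tr(P\ad_T)=-8\tr\ad_T=0. \]
Hence $E_X=0$ for all $X$, that is, $\mu(X,JY)=J\mu(X,Y)$. By skew-symmetry the
same holds in the first argument, so $\mu(JX,JY)=-\mu(X,Y)$. Comparing with
\eqref{type} we obtain $\mu=0$, which means that
\begin{equation}\label{bracket}
[X,Y]=\omega(PX,PY)\,JT\qquad\text{for all }X,Y\in\g.
\end{equation}

Choose an orthonormal basis $X_1,Y_1,\dots,X_n,Y_n$ of $W$ with $Y_i=JX_i$, and put
$Z_1=JT$, $Z_2=T$. By \eqref{bracket}, the only non-zero brackets are
$[X_i,Y_i]=Z_1$. Moreover $JZ_1=-Z_2$, the whole basis is orthogonal, and
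$|Z_1|^2=|Z_2|^2=|\theta|^2$. This is Example \ref{model} with
$\lambda=|\theta|^{-2}$.
\end{proof}

\begin{remark}\label{extra}
The derivation of \eqref{bracket} uses neither $d\theta=0$ nor $\theta\neq0$. For
$\theta=0$ it shows that a unimodular K\"ahler Lie algebra with abelian complex
structure is abelian, as is known from \cite[Theorem 4.1]{ABD}.
\end{remark}

We end with the consequence for compact quotients drawn in \cite{AO}. An l.c.K.\
structure is called \emph{Vaisman} if its Lee form is parallel for the Levi-Civita
connection $\nabla$.

\begin{corollary}
Let $G$ be a simply connected Lie group of dimension $2n+2\geq4$ with a
left-invariant non-K\"ahler l.c.K.\ structure whose complex structure is abelian,
and let $\Gamma$ be a discrete cocompact subgroup. Then $G$ has Lie algebra
$\R\times\h_{2n+1}$, and $\Gamma\backslash G$ is a nilmanifold on which the induced
structure is Vaisman.
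\end{corollary}

\begin{proof}
A Lie group with a discrete cocompact subgroup is unimodular \cite{M}, so Theorem
\ref{main} applies. By \eqref{bracket}, $T$ is central and orthogonal to
$[\g,\g]$. The Koszul formula then gives
\[ 2\la\nabla_XT,Y\ra=\la[X,T],Y\ra-\la[T,Y],X\ra+\la[Y,X],T\ra=0. \qedhere \]
\end{proof}

\begin{thebibliography}{99}\frenchspacing

\bibitem{ABD} {\sc A. Andrada, M. L. Barberis, I. G. Dotti}, Abelian Hermitian
geometry, \textit{Differential Geom. Appl.} {\bf 30} (2012), 509--519.

\bibitem{AO} {\sc A. Andrada, M. Origlia}, Locally conformally K\"ahler structures
on unimodular Lie groups, \textit{Geom. Dedicata} {\bf 179} (2015), 197--216,
arXiv:1404.7376.

\bibitem{AO2} {\sc A. Andrada, M. Origlia}, Locally conformally K\"ahler
solvmanifolds: a survey, arXiv:1811.09207.

\bibitem{CFL} {\sc L. A. Cordero, M. Fern\'andez, M. de Le\'on}, Compact locally
conformal K\"ahler nilmanifolds, \textit{Geom. Dedicata} {\bf 21} (1986), 187--192.

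\bibitem{FTV} {\sc A. Fino, N. Tardini, L. Vezzoni}, Pluriclosed and Strominger
K\"ahler-like metrics compatible with abelian complex structures, arXiv:2102.01920.

\bibitem{FG} {\sc E. Fusi, G. Gentili}, A Levi-type decomposition on two-step
solvable Lie algebras with a complex structure, preprint 2026, arXiv:2606.13553.

\bibitem{HK} {\sc K. Hasegawa, Y. Kamishima}, Locally conformally K\"ahler
structures on homogeneous spaces, arXiv:1101.3693.

\bibitem{K} {\sc S. Kanda}, A characterization of Oeljeklaus--Toma manifolds in
locally conformally K\"ahler geometry, arXiv:2502.12500.

\bibitem{M} {\sc J. Milnor}, Curvatures of left invariant metrics on Lie groups,
\textit{Adv. Math.} {\bf 21} (1976), 293--329.

\bibitem{S} {\sc H. Sawai}, Locally conformal K\"ahler structures on compact
nilmanifolds with left-invariant complex structures, \textit{Geom. Dedicata}
{\bf 125} (2007), 93--101.

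\bibitem{V} {\sc L. Vezzoni}, A note on canonical Ricci forms on $2$-step
nilmanifolds, \textit{Proc. Amer. Math. Soc.} {\bf 141} (2013), 325--333.

\end{thebibliography}

\end{document}
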